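\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{example}[thm]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\begin{center}
{\Large \bf Adjoint and coadjoint orbits \\[3pt] up to cutting and pasting}
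\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the adjoint and coadjoint representations of any linear algebraic
group in characteristic zero are scissors congruent, once the unipotent radicals
of stabilizers are disregarded. In particular, the moduli of adjoint orbits and
of coadjoint orbits have the same class in the Grothendieck ring of varieties,
with nothing inverted. The same holds for any two representations $V$ and $W$
with $V\oplus V^*\cong W\oplus W^*$, and for a reductive group this condition is
also necessary for congruence. For a finite group we obtain a classification of
representations up to stable equivariant piecewise isomorphism.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $G$ be a linear algebraic group over a field $k$ of characteristic zero, with
Lie algebra $\g$. Groups need not be connected, even when they are called
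reductive, and varieties need not be irreducible. A \emph{point} has coordinates
in an algebraically closed extension of $k$. We write $G_x$ for the stabilizer of
a point $x$ and $R_u(G_x)$ for its unipotent radical. A map $f:Y\to X$ of
$G$-varieties is a \emph{Levi map} if each fiber $f^{-1}(x)$ is a single orbit of
$R_u(G_x)$. Cutting $X$ into invariant locally closed pieces is an example. A Levi
map induces a bijection of orbits, which preserves the Levi subgroups of the
stabilizers and is algebraic in the moduli. We say that two $G$-varieties $X$ and
$X'$ are \emph{congruent} if there are $G$-varieties $Y$, $Z$ and Levi maps
\begin{equation}\label{eq:cong}
X\sqcup Z\longleftarrow Y\longrightarrow X'\sqcup Z .
\end{equation}
For instance, let $G$ be the affine group of the line. Its adjoint orbits are the
origin, a family of lines indexed by $\A^1\setminus 0$, and a punctured line.
Its coadjoint orbits are a family of points indexed by $\A^1$ and an open orbit.
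Here $\g$ and $\g^*$ are congruent, with
$Y=(\A^1\times G/\mathbb{G}_m)\sqcup G$ and $Z$ empty.

Our first goal is to prove that $\g$ and $\g^*$ are congruent for \emph{every}
$G$. More generally, two representations $V$ and $W$ are congruent whenever their
cotangent representations $V\oplus V^*$ and $W\oplus W^*$ are isomorphic. Our
second goal is to prove the converse when $G$ is reductive. So for a reductive
group, dualizing a summand is the only way for two representations to have the
same orbits in the sense of (\ref{eq:cong}).

The question comes from Cushman and van der Kallen \cite{CK}. They computed normal
forms for the adjoint and coadjoint orbits of the affine orthogonal groups, among
them the Poincar\'e group. Their two lists match, moduli included, and they left
this unexplained. Arathoon and Montaldi \cite{AM} constructed such a bijection
geometrically for groups of Euclidean type. Building on Rawnsley \cite{Ra},
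Arathoon \cite{Ar} reduced the problem for a semidirect product to similar
problems for subgroups, and solved these for the affine and Poincar\'e groups.
Our Levi maps are modeled on the equivariant affine bundles which he uses. For an
arbitrary representation $V$ there are older results which compare numbers. Over
a finite field $V$ and $V^*$ have equally many orbits, by Brauer's permutation
lemma \cite{Br}. Pyasetskii \cite{Py} proved the same for connected complex groups
with finitely many orbits. Kac \cite{Ka1,Ka2} used this duality in the theory of
quivers and singled out the orbits with unipotent stabilizer.

We compare the varieties themselves. The difficulty is that an argument which
counts orbits has to divide by the order of the group. In the Grothendieck ring
$K_0(\mathrm{Var}_k)$ this means inverting the class $\LL$ of the affine line and
all the $\LL^i-1$. For a finite group, the equality of the two orbit spaces after
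this inversion follows from a formula of Ekedahl \cite{Ek}. But $\LL$ is a zero
divisor \cite{Bs}, and the inversion destroys the stable birational invariant of
Larsen and Lunts \cite{LL}. We avoid division by finding two reasons for the
difference between $V$ and $V^*$ to be torsion. The first is a count of nilpotent
elements in stabilizers, as in the theory of quivers \cite{Hu}. It shows that a
power of $\LL$ kills the difference. The second uses an idempotent, analogous to
those of Dress \cite{Dr} in the Burnside ring. It shows that a polynomial in $\LL$
with constant term $1$ kills the difference. These two polynomials generate the
unit ideal.

The variety $Z$ in (\ref{eq:cong}) cannot be left out, even for $\g$ and $\g^*$.
For a finite group we can trade it for a trivial summand. The result is an
algebraic counterpart of de Rham's theorem on rotations \cite{dR}. We do not know
whether such a trade is possible for all groups.

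The paper is arranged as follows. In section \ref{s:levi} we collect the
properties of Levi maps. In section \ref{s:class} we state the main theorem and
reduce its first part to vectors with unipotent stabilizer. These are treated in
section \ref{s:indec}. In section \ref{s:converse} we prove the converse, and in
section \ref{s:finite} we specialize to finite groups. In section \ref{s:moduli}
we return to adjoint and coadjoint orbits and give examples.

\section{Levi maps}\label{s:levi}

In this section we turn congruence into equality in an abelian group. Our
induction passes to stabilizers, which move in families, so we need the language
of stacks. \medskip

A \emph{stack} is an algebraic stack of finite type over a field of characteristic
zero, whose points $x$ have affine automorphism groups $G_x$. We call these groups
stabilizers. We always replace a stack by its reduction. A stack \emph{over} $B$
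is one with a representable map to $B$, and products are fiber products over the
base at hand. A $G$-variety is the same as its quotient stack over $BG$. Every
stack can be cut into quotient stacks by general linear groups
\cite[prop.\ 3.5.9]{Kr}.

A \emph{gerbe} over a field $\kappa$ is a stack which over $\overline{\kappa}$
becomes $BG$ for some $G$, called its \emph{group}. A gerbe can be divided by a
normal subgroup scheme of its stabilizer. Every stack $X$ can be cut into
finitely many families of gerbes parametrized by varieties. The disjoint union
$|X|$ of these varieties is the \emph{orbit space} of $X$. It is well defined up
to cutting. The fibers over the scheme theoretic points of $|X|$ are the
\emph{residual gerbes} of $X$. A gerbe over $BG$ is a homogeneous space of $G$
over an extension of $k$. Hence any stack over $BG$ can be cut into $G$-varieties.

We use the following known results.

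\begin{fact}\label{f:known}
(\emph{i}) Every reductive subgroup of a linear algebraic group $H$ lies in a Levi
subgroup, and the Levi subgroups are conjugate under $R_u(H)$ \cite{Mo}.

(\emph{ii}) Over an algebraically closed field a $G$-variety can be cut into
finitely many invariant pieces, on each of which the Levi subgroups of the
stabilizers are conjugate \cite{Ri}, \cite[\S 7]{PV}.

(\emph{iii}) A homogeneous space of a unipotent group has a rational point
\cite[15.11]{Bo}. So does a gerbe with unipotent group \cite[\S 4]{Bv}.
\end{fact}

\begin{lem}\label{l:homog}
Let $\cG$ be a gerbe with reductive group $L$. Let $U$ be a unipotent group scheme
over $\cG$ and $F$ a homogeneous space of $U$ over $\cG$. Then the fixed point set
$F^L$ is a single orbit of $U^L$. Moreover, $F$ has a section $y_0$, and there is
a map $\sigma :F\to U$ over $\cG$ with $\sigma(y)y_0=y$.
\end{lem}

\noindent\textbf{Proof.} The first assertion is geometric. The stabilizer $P$ of
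$y\in F$ in $L\ltimes U$ maps onto $L$. So a Levi subgroup of $P$ is
$U$-conjugate to $L$, and $F^L$ is not empty. If $L$ fixes $y$ and $uy$, then $L$
and $u^{-1}Lu$ are Levi subgroups of $P$. Hence $uw$ normalizes $L$ for some
$w\in U_y$. Then $uw\in U^L$ and $uwy=uy$.

The stacks $F^L$ and $U^L$ descend to the ground field of $\cG$. So fact
\ref{f:known}(\emph{iii}) gives $y_0$. The orbit map $U\to F$ is a torsor under
the stabilizer of $y_0$, which is an iterated extension of vector bundles. Since
$F$ is affine over $\cG$ and $L$ is reductive, vector bundles on $F$ have no
higher cohomology. Thus the torsor has a section $\sigma$. \hfill$\square$\medskip

Levi maps of stacks are the representable maps which satisfy the condition of
section \ref{s:intro}. Equivalently, $f$ is bijective on isomorphism classes of
points and each $G_y$ contains a Levi subgroup of $G_{f(y)}$. So a composite of
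Levi maps is a Levi map.

Let $K_0(B)$ be the group generated by the classes $[X]$ of stacks over $B$, with
the relations $[X]=[X']+[X\setminus X']$ for $X'$ closed in $X$. It is a ring under
the product over $B$. Let $M(B)$ be the quotient of this \emph{group} by the
relations $[Y]=[X]$, one for each Levi map $Y\to X$ over $B$. Then $M(B)$ is a
$\Z[\LL]$-module. It does not inherit the product, because taking a product
changes the stabilizers. A representable map $B'\to B$ induces a map
$M(B')\to M(B)$, which we use without comment. Let $\Lambda$ be the localization
of $\Z[\LL]$ at the polynomials with constant term $1$.

\begin{lem}\label{l:local}
An element of $K_0(B)$, $M(B)$ or $M(B)\otimes\Lambda$ is zero if its restriction
to every residual gerbe of $B$ is zero.
\end{lem}

\noindent\textbf{Proof.} The vanishing over a generic residual gerbe involves
finitely many stacks and maps. These spread out over an open substack of $B$. For
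a matrix group $H$ the Lie algebra of $R_u(H)$ is the intersection of $\Lie H$
with the radical of the associative algebra which $\Lie H$ generates. So by
Chevalley's theorem the condition defining a Levi map is constructible. Thus,
after shrinking the open substack, Levi maps spread out to Levi maps. Now use
Noetherian induction. \hfill$\square$

\begin{lem}\label{l:model}
For every stack $X$ there is a Levi map $X^r\to X$, where $X^r$ has reductive
stabilizers. Two $G$-varieties are congruent if and only if they have the same
class in $M(BG)$.
\end{lem}

\noindent\textbf{Proof.} Spreading out as above, we may assume that $X$ is a gerbe,
with group $L\ltimes U$ say. The pairs consisting of a point $x$ and a Levi
subgroup of $G_x$ form a gerbe with group $L\times U^L$. Dividing by $L$ gives a
gerbe with unipotent group, which has a rational point. The fiber over this point
is a gerbe $X^r$ with group $L$, as required.

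Let $Y\to X$ be a Levi map. By lemma \ref{l:homog}, after cutting $X^r$ the map
$X^r\to X$ lifts to $Y$. The lift is a Levi map. So any two Levi maps to $X$ have
a common refinement. Therefore ``receiving Levi maps from a common source'' is an
equivalence relation. Its classes over $BG$ form a monoid under disjoint union,
whose group completion is $M(BG)$. Equality in the group completion is exactly
(\ref{eq:cong}). \hfill$\square$

\section{Classification of representations}\label{s:class}

Two stacks over $B$ are \emph{piecewise isomorphic} if they can be cut into
finitely many pieces which are pairwise isomorphic over $B$. For $G$-varieties
this means that the pieces are invariant and the isomorphisms are equivariant. Our
main result is

\begin{thm}\label{t:main}
Let $V$ and $W$ be finite dimensional representations of a linear algebraic group
$G$ over a field $k$ of characteristic zero.
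\begin{itemize}
\item[1.] If $V\oplus V^*\cong W\oplus W^*$, then $V$ and $W$ are congruent. In
particular, $\g$ and $\g^*$ are congruent.
\item[2.] If $V$ and $W$ are congruent, then $V\oplus V^*$ and $W\oplus W^*$ have
the same composition factors. So if $G$ is reductive, the converse of part 1 holds.
\item[3.] If $G$ is finite, then $V\oplus V^*\cong W\oplus W^*$ if and only if the
$G$-varieties $V\times\A^N$ and $W\times\A^N$ are piecewise isomorphic for some
$N$. Here $G$ acts trivially on $\A^N$.
\end{itemize}
\end{thm}

The condition in part 1 says that
\begin{equation}\label{eq:KS}
V\cong E\oplus E',\qquad W\cong E\oplus (E')^*
\end{equation}
for some representations $E$ and $E'$. To see this, write $V=E\oplus E'$ and
$W=E\oplus E''$, where $E'$ and $E''$ have no indecomposable summand in common. By
the Krull--Schmidt theorem $E'$ is a summand of $(E'')^*$, and the dimensions agree.
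Taking $B=[E/G]$, we see that part 1 follows from

\begin{prop}\label{p:bundle}
For every vector bundle $V$ on a stack $B$ we have $[V]=[V^*]$ in $M(B)$.
\end{prop}

The proof occupies the rest of this section and the next. We start with unipotent
groups, where one can dualize one coordinate at a time. This is a form of the
little group method.

\begin{lem}\label{l:unip}
Proposition \ref{p:bundle} holds for $B=BU$, where $U$ is unipotent.
\end{lem}

\noindent\textbf{Proof.} Choose a basis $e_1,\dots,e_n$ of $V$ such that the spans
$V_i$ of $e_1,\dots,e_i$ satisfy $\uu V_i\subseteq V_{i-1}$, where $\uu=\Lie U$.
Represent a point of $V/V_i\times V_i^*$ by a pair $(v,\varphi)\in V\times V^*$.
If $\xi\in\uu$ annihilates this point, then $\xi v\in V_i$ and
$\varphi(\xi V_i)=0$. So $\varphi(\xi v)$ does not depend on the representative.
Let $X_i$ be the set of points for which $\varphi(\xi v)=0$ for all such $\xi$. It
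is invariant and constructible. Since $X_0=V$ and $X_n=V^*$, it suffices to show
that $[X_{i-1}]=[X_i]$.

Both sets map to $V/V_i\times V_{i-1}^*$. By lemma \ref{l:local} and fact
\ref{f:known}(\emph{iii}) we need only compare their fibers over a point
$(v,\varphi)$, rational over some extension of $k$, as varieties with an action
of its stabilizer $H$. These fibers lie in the lines $\{v+se_i\}$ and
$\{\varphi+te_i^*\}$. Define linear forms on $\Lie H$ by
\[
a(\xi)=e_i^*(\xi v),\qquad b(\xi)=\varphi(\xi e_i),\qquad c(\xi)=\varphi(\xi v).
\]
The group $H$ acts on the two lines by translations, with velocities $a$ and $-b$.
The point $s$ lies in $X_{i-1}$ if and only if $c+sb$ vanishes on $\ker a$. The
point $t$ lies in $X_i$ if and only if $c+ta$ vanishes on $\ker b$. So the two
fibers are the two projections of
\[
\Sigma=\{(s,t)\in\A^2\mid c+sb+ta=0\}.
\]
If $\Sigma$ is empty, then so are both fibers. Suppose it is not. If $a=b=0$, then
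both fibers are lines with trivial action. Otherwise each fiber is a single orbit.
Indeed the first is the whole line when $a\ne0$, because it is invariant, and it
is a point when $a=0$ and $b\neq0$. The second is similar. Finally, the map from
an orbit of $H$ to a point is a Levi map. \hfill$\square$\medskip

We now set up the induction. By lemma \ref{l:local} we may assume that $B$ is a
gerbe $\cG$, with group $G$. We may also assume that $G$ acts faithfully on $V$.
Indeed $V$ is pulled back from the gerbe obtained by dividing by the kernel. This
pull back preserves Levi maps, because a surjective homomorphism maps unipotent
radical onto unipotent radical. We use lexicographic induction on the triple
\[
(n,\ \dim G,\ \#\pi_0(G)),\qquad n=\operatorname{rank}V,
\]
over all ground fields at once. Thus we assume that
\begin{itemize}
\item[(I)] the proposition holds for bundles of rank less than $n$ on every stack;
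\item[(II)] it holds for the pull back of $V$ to any stack over $\cG$ whose
stabilizers are proper subgroups of $G$.
\end{itemize}
By lemma \ref{l:unip} and fact \ref{f:known}(\emph{iii}) we may assume that $G$ is
not unipotent. Put
\[
\delta=[V]-[V^*]\in M(\cG).
\]

A \emph{type} is a Galois orbit of conjugacy classes of reductive subgroups $L$ of
$G$. Its \emph{size} is the pair $(\dim L,\#\pi_0(L))$, ordered lexicographically.
Let $X$ be a stack over $\cG$. The type of a point $x$ is that of a Levi subgroup
of $G_x$. By fact \ref{f:known}(\emph{ii}) only finitely many types occur, and the
points of type $t$ form a constructible set $X_t$. Levi maps preserve types. Hence
$M(\cG)$ is a direct sum over the types, and we write $\delta=\sum_t\delta_t$.

Let $X^t$ be the stack over $\cG$ of pairs $(x,L)$, where $L$ is any subgroup of
$G_x$ of type $t$. Geometrically it is a union of fixed point sets $X^L$, each
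with the action of the normalizer $N_G(L)$. In particular $V^t$ and $(V^*)^t$ are
vector bundles on $\cG^t$. They are dual to each other, because $L$ is reductive.

\begin{lem}\label{l:free}
We have $\delta_t=0$ unless $t$ is the trivial type. Consequently $\delta$ is an
integral combination of classes of \emph{varieties} over $\cG$, that is, of stacks
with trivial stabilizers.
\end{lem}

\noindent\textbf{Proof.} Let $Y\to X$ be a Levi map with fiber $F$ over $x$, and let
$U=R_u(G_x)$. The fiber of $Y^t\to X^t$ over $(x,L)$ is $F^L$. By lemma
\ref{l:homog} it is one orbit of $U^L$, which is a normal unipotent subgroup of
the stabilizer of $(x,L)$. So $[X]\mapsto[X^t]$ defines an endomorphism $\Phi_t$
of $M(\cG)$.

Suppose that all points of $X$ have type $t'$. If $t'=t$, then the fibers of
$X^t\to X$ are the sets of Levi subgroups of the stabilizers, and so
$\Phi_t[X]=[X]$. If $t'\ne t$ and the size of $t'$ is at most that of $t$, then
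$X^t$ is empty. Now let $t$ have maximal size among the types with
$\delta_t\neq0$. Then $\delta_t=\Phi_t\delta=[V^t]-[(V^*)^t]$. If $t$ is not
trivial, then $V^t$ has rank less than $n$, which contradicts (I).

The points of trivial type are those with unipotent stabilizer. So the last
assertion follows from lemma \ref{l:model}. \hfill$\square$

\section{Vectors with unipotent stabilizer}\label{s:indec}

In this section we find two polynomials in $\LL$ which annihilate $\delta$.
\medskip

For a stack $X$ let $\iota X$ be the stack of pairs $(x,\xi)$, where $\xi$ is a
nilpotent element of $\Lie G_x$.

\begin{lem}\label{l:iota}
Let $S$ be a stack over $B$ whose stabilizers contain no unipotent element other
than $1$. If $Y\to X$ is a Levi map over $B$, then
$[S\times\iota Y]=[S\times\iota X]$ in $K_0(S)$.
\end{lem}

\noindent\textbf{Proof.} By lemma \ref{l:local} we may work over a residual gerbe
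of $S\times X$. On it we have the group scheme $H$ of stabilizers in $X$, its
unipotent radical $U$, their Lie algebras $\h$ and $\uu$, and the pull back $F$ of
$Y$. Both $\iota X$ and $\iota Y$ map to the nilpotent cone of $\h/\uu$. Again we
may work over a residual gerbe of this cone. Its group is reductive, by the
hypothesis on $S$. Let $\eta$ be the tautological section of $\h/\uu$ over it.

An element of $\h$ is nilpotent if and only if its image in $\h/\uu$ is. So the
fiber of $\iota X$ is a torsor under $\uu$. Hence it is isomorphic to $\uu$.

The fiber of $\iota Y$ consists of the pairs $(y,\xi)$, where $y\in F$ and
$\xi\in\Lie H_y$ lifts $\eta$. Choose $y_0$ and $\sigma$ as in lemma
\ref{l:homog}, and let $U_0$ be the stabilizer of $y_0$ in $U$. Since $H_{y_0}$
maps onto $H/U$, the lifts of $\eta$ at $y_0$ form a torsor under $\Lie U_0$,
which is trivial. Since $U$ acts trivially on $\h/\uu$, conjugation by $\sigma(y)$
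carries the lifts at $y_0$ to those at $y$. So this fiber is isomorphic to
$F\times\Lie U_0\cong F\times U_0\cong U\cong\uu$. \hfill$\square$

\begin{lem}\label{l:tori}
The variety of unordered decompositions of $k^n$ into a direct sum of lines has
class $\LL^{n(n-1)}$ in $K_0(\mathrm{Var}_k)$.
\end{lem}

\noindent\textbf{Proof.} By Totaro's lemma \cite[lemma 4.4]{Go} we have
$[\Sym^r\A^m]=\LL^{rm}$. Cutting $\PP^{n-1}$ into cells, we find that
$[\Sym^r\PP^{n-1}]$ is the Gaussian binomial coefficient $\gauss{n+r-1}{r}$ in
$\LL$. Let $r\ge1$ and let $c_{r,s}$ be the class of the set of cycles in
$\Sym^r\PP^{s-1}$ which span $\PP^{s-1}$. Sorting cycles by their span gives
\[
\gauss{n+r-1}{r}=\sum_{s=1}^n\gauss{n}{s}c_{r,s}\qquad(n\ge1).
\]
These equations determine the $c_{r,s}$ recursively. By the $q$-Vandermonde
identity their solution is $c_{r,s}=\LL^{s(s-1)}\gauss{r-1}{s-1}$. The class we
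want is $c_{n,n}$. \hfill$\square$

\begin{lem}\label{l:first}
$\LL^{n(n-1)}\delta=0$.
\end{lem}

\noindent\textbf{Proof.} Let $S$ be the stack over $\cG$ of unordered
decompositions of $V$ into lines. Its stabilizers are groups of monomial matrices.
So by lemma \ref{l:iota} the rule $\Psi[X]=[S\times\iota X]$ defines an
endomorphism of $M(\cG)$. If $X$ is a variety, then $\iota X=X$ and $V$ is
piecewise trivial on $X$. Hence $\Psi\delta=\LL^{n(n-1)}\delta$ by lemmas
\ref{l:free} and \ref{l:tori}.

We now compare $S\times\iota V$ and $S\times\iota V^*$ over a residual gerbe of
$S\times\iota\cG$. Such a gerbe has a reductive group and carries a nilpotent
endomorphism $\xi$ of $V$. The two fibers are the vector bundles $\ker\xi$ and
$(\coker\xi)^*$. By complete reducibility $\coker\xi\cong\ker\xi$. If $\xi\ne0$,
these have rank less than $n$ and (I) applies. If $\xi=0$, we must compare $V$
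with $V^*$. Write $v=\sum v_i$ according to the given decomposition into lines.
Send $v$ to the linear form which is $1$ on each nonzero $v_i$ and vanishes on the
remaining lines. This does not depend on the order of the lines and is a piecewise
isomorphism $V\to V^*$. Thus $\Psi\delta=0$ by lemma \ref{l:local}.
\hfill$\square$\medskip

Next we construct the idempotent. Let $R$ be a vector bundle of rank at most $r$
on a stack $B$. Put
\[
p_r(x)=\prod_{i=1}^r\frac{x-\LL^i}{1-\LL^i}\in\Lambda[x],\qquad
e(R)=p_r([R])\in K_0(B)\otimes\Lambda .
\]
Let $R'$ be a subbundle of $R$. Then $([R']-1)\prod_{i=1}^r([R]-\LL^i)$ is the
class of the stack of linearly independent $(r+1)$-tuples in $R$ whose first
member lies in $R'$. This stack is empty. Therefore
\begin{equation}\label{eq:absorb}
[R']\,e(R)=e(R).
\end{equation}
Since $p_r(1)=1$, the case $R'=R$ shows that $e(R)$ is idempotent and does not
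depend on $r$. Although multiplication by $[R]$ does not respect Levi maps, we have

\begin{lem}\label{l:idem}
Multiplication by $e(R)$ induces an endomorphism of $M(B)\otimes\Lambda$.
\end{lem}

\noindent\textbf{Proof.} For $\alpha,\beta\in K_0(B)\otimes\Lambda$ write
$\alpha\equiv\beta$ if $(\alpha-\beta)[X]$ vanishes in $M(B)\otimes\Lambda$ for
every $X$ over $B$. This relation is compatible with sums and products. \medskip

\noindent\textbf{Observation 1.} If $A$ is a torsor under $R$, then
$e(R)[A]\equiv e(R)$. \medskip

\noindent\textbf{Observation 2.} If $0\to R'\to R\to R''\to0$ is an exact sequence
of vector bundles, then $e(R)\equiv e(R')e(R'')$. \medskip

Observation 1 for bundles of the rank of $R'$, on all stacks, implies observation
2. Indeed $R\to R''$ is a torsor under $R'$, so $e(R')[R]\equiv e(R')[R'']$. With
(\ref{eq:absorb}) this gives
\[
e(R)=e(R')\,p_r([R])\equiv e(R')\,p_r([R''])=e(R')e(R'').
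\]

We prove observation 1 by induction on the rank of $R$, for all $B$ at once. Rank
zero is trivial. Since we may replace $B$ by $X$, it suffices to prove equality in
$M(B)\otimes\Lambda$. So we may assume that $B$ is a gerbe. If $R$ has a proper
nonzero subbundle $R'$, then by induction
\[
e(R)[A]\equiv e(R')e(R'')[A]\equiv e(R')e(R'')[A/R']\equiv e(R')e(R'')\equiv e(R).
\]
Suppose that $R$ is simple. Then the unipotent radical $U$ of the group of $B$
acts trivially on $R$. So it acts on $A$ by translations. These form a subbundle
of $R$, which is $R$ or $0$. In the first case $A\times R^s\to R^s$ is a Levi map
for every $s\ge0$, and $e(R)$ is a combination of the $[R^s]$. In the second case
$A$ descends to the gerbe obtained by dividing by $U$, whose group is reductive.
Then $A\cong R$ and (\ref{eq:absorb}) applies. This proves both observations.

Now let $Y\to X$ be a Levi map. We must show that $e(R)[Y]=e(R)$ in
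$M(X)\otimes\Lambda$. We may assume that $X$ is a gerbe. By observation 2 we may
replace $e(R)$ by $\prod e(R_i)$, where the $R_i$ are the composition factors of
$R$ on $X$. This product is a $\Lambda$-linear combination of classes of bundles
$E$ on which the unipotent radical of the group of $X$ acts trivially. For such a
bundle $Y\times_XE\to E$ is a Levi map. \hfill$\square$

\begin{lem}\label{l:second}
There is a polynomial $D\in\Z[\LL]$ with constant term $1$ such that $D\delta=0$.
\end{lem}

\noindent\textbf{Proof.} Since $G$ acts faithfully and is not unipotent, the bundle
$V$ has a composition factor $R$ on which $G$ acts nontrivially. Then $R^G=0$ and
the rank $r$ of $R$ is positive. On a variety $X$ over $\cG$ the bundle $R$ is
piecewise trivial, so $e(R)[X]=p_r(\LL^r)[X]=0$. By lemmas \ref{l:free} and
\ref{l:idem} the element $e(R)([V]-[V^*])$ vanishes in $M(\cG)\otimes\Lambda$.

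On the other hand $1-p_r(x)$ is divisible by $x-1$. So $1-e(R)$ is a
$\Lambda$-linear combination of the classes of the stacks
$(R\setminus0)\times R^s$. Their stabilizers are proper subgroups of $G$. By (II)
the element $(1-e(R))([V]-[V^*])$ vanishes as well. Hence $\delta$ is zero in
$M(\cG)\otimes\Lambda$. \hfill$\square$\medskip

\noindent\textbf{Proof of proposition \ref{p:bundle}.} Let $D$ be as in lemma
\ref{l:second}. Then $\delta=(1-D)^m\delta$ for every $m$, and $1-D$ is divisible
by $\LL$. So $\delta=0$ by lemma \ref{l:first}. This completes the induction, and
with it the proof of part 1 of theorem \ref{t:main}. \hfill$\square$

\section{A fixed point invariant}\label{s:converse}

In this section we recover the character of $V\oplus V^*$ from the congruence
class of $V$. All our data are defined over a finitely generated field, so we may
assume that $k=\C$. \medskip

Let $C$ be a finite cyclic group with generator $g$. We use the equivariant form of
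Bittner's theorem \cite[\S 7]{Bi}, see also \cite{BGLL}. It says that $K_0(BC)$ is
presented by the classes of smooth projective $C$-varieties, subject to
$[\emptyset]=0$ and $[\widetilde X]-[E]=[X]-[Y]$. Here $\widetilde X$ is the blow up
of $X$ along a smooth closed invariant subvariety $Y$, and $E$ is the exceptional
divisor. For a smooth projective $C$-variety $X$ put
\[
\tau(X)=\int_{X^g}\tr(g\mid T_xX)\,d\chi ,
\]
where we integrate with respect to the Euler characteristic.

\begin{lem}\label{l:tau}
The function $\tau$ extends to a homomorphism $K_0(BC)\to\C$ of additive groups.
For an equivariant vector bundle $R$ on any $C$-variety $X$ we have
\begin{equation}\label{eq:tau}
\tau(R)=\tau(X)+\int_{X^g}\tr(g\mid R_x\oplus R_x^*)\,d\chi .
\end{equation}
\end{lem}

\noindent\textbf{Proof.} Let $N$ be the normal bundle of $Y$ in $X$. Then
\begin{equation}\label{eq:diff}
\tau(X)-\tau(Y)=\int_{(X\setminus Y)^g}\tr(g\mid T_xX)\,d\chi
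+\int_{Y^g}\tr(g\mid N_y)\,d\chi .
\end{equation}
Apply the same formula to $E\subset\widetilde X$. The first term does not change.
The fixed points of $E$ over $y\in Y^g$ form the projective spaces
$\PP(N_\lambda)$ of the eigenspaces of $g$ in $N_y$. Along $\PP(N_\lambda)$ the
normal line of $E$ has eigenvalue $\lambda$. Since
$\sum\lambda\,\chi(\PP(N_\lambda))=\tr(g\mid N_y)$, the second term does not
change either. So $\tau$ extends.

Suppose that $X$ is smooth and projective. Apply (\ref{eq:diff}) to
$\PP(R)\subset\PP(R\oplus\C)$. The first term is
$\tau(X)+\int_{X^g}\tr(g\mid R_x)\,d\chi$. The normal line along $\PP(R_\lambda)$
now has eigenvalue $\lambda^{-1}$, so the second term is
$\int_{X^g}\tr(g\mid R^*_x)\,d\chi$. This gives (\ref{eq:tau}).

In general both sides of (\ref{eq:tau}) are additive in $X$. On a smooth affine
invariant dense open subset $X_0$ the bundle $R$ is induced by an equivariant map
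to a Grassmannian. Compactify the graph of this map and resolve its singularities
equivariantly. Then $R|X_0$ extends to a smooth projective $C$-variety in which
$X_0$ is dense. Now use induction on $\dim X$. \hfill$\square$\medskip

\noindent\textbf{Proof of theorem \ref{t:main}, part 2.} Let $g\in G$ generate a
finite group $C$. By lemma \ref{l:iota} with $S=BC$, the number $\tau(\iota X)$
depends only on the class of $X$ in $M(BG)$. Let $\cN$ be the nilpotent cone of
$\g$. Then $\iota V=\{(v,\xi)\in V\times\cN\mid\xi v=0\}$ is piecewise a vector
bundle on $\cN$. By (\ref{eq:tau})
\[
\tau(\iota V)=\tau(\cN)+\int_{\cN^g}\tr\big(g\mid\ker\xi\oplus(\ker\xi)^*\big)\,d\chi .
\]
The integrand is invariant under rescaling $\xi$, and $\chi(\C^\times)=0$. So only
$\xi=0$ contributes, and
\[
\tau(\iota V)=\tau(\cN)+\tr(g\mid V\oplus V^*).
\]
Thus if $V$ and $W$ are congruent, the characters of $V\oplus V^*$ and
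$W\oplus W^*$ agree on elements of finite order. Such elements are dense in a
maximal compact subgroup of $G$, and hence Zariski dense in a Levi subgroup. The
character of a Levi subgroup determines the composition factors. \hfill$\square$

\section{Representations of a finite group}\label{s:finite}

In this section all stabilizers are finite. For stacks over $B$ we write
$X\approx X'$ if $X\times\A^N$ and $X'\times\A^N$ are piecewise isomorphic for some
$N$. First we show that small summands can be cancelled.

\begin{lem}\label{l:cancel}
Let $X$ be a dense open substack of a vector bundle $E$ on a gerbe $\cG$, and let
$X'$, $Z$ be stacks over $\cG$ with $\dim Z<\dim X$. Suppose that every stabilizer
in $X$, $X'$ and $Z$ is the kernel of the action on $E$. If
$X\sqcup Z\approx X'\sqcup Z$, then $X\approx X'$.
\end{lem}

\noindent\textbf{Proof.} Divide by the kernel and multiply by $\A^N$. Then $X$,
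$X'$, $Z$ are varieties over $\cG$, and $X\sqcup Z$ is piecewise isomorphic to
$X'\sqcup Z$. Let $d=\dim X$.

We claim that a variety $Z_0$ over $\cG$ of dimension $m<d$ embeds piecewise, over
$\cG$, in any dense open $X_0\subseteq X$. By Noetherian induction, removing from
$X_0$ the closures of the images already used, it suffices to embed a nonempty open
subset of $Z_0$. So let $Z_0$ be affine and irreducible. Maps $Z_0\to E$ over $\cG$
are sections of the pull back of $E$ to $Z_0$. Choose a finite dimensional space of
sections which maps onto the sum of the fibers at any two distinct points. A
general section $s$ in this space sends the generic point of $Z_0$ into $X_0$.
Since the group is finite, the pairs $z\ne z'$ with $s(z)\cong s(z')$ form a set of
dimension at most $2m-d<m$. So $s$ is injective on a dense open subset, and is an
embedding on a smaller one. This proves the claim.

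The given piecewise isomorphism yields piecewise isomorphisms
\[
X\cong P\sqcup Z_1,\qquad X'\cong P\sqcup Z_2,\qquad
Z\cong Z_0\sqcup Z_1\cong Z_0\sqcup Z_2 .
\]
Here $P$ contains a dense open subset of $X$. By the claim $P\cong P'\sqcup Z_0$.
Hence $X\cong P'\sqcup Z\cong X'$. \hfill$\square$\medskip

\noindent\textbf{Proof of theorem \ref{t:main}, part 3.} The ``if'' statement
follows from part 2. For the other, by (\ref{eq:KS}) it suffices to prove that
$V\approx V^*$ for every vector bundle $V$ on a stack with finite stabilizers. As
in section \ref{s:class} we reduce to a faithful bundle of rank $n>0$ on a gerbe
$\cG$ with group $G$, and use induction on $(n,\#G)$. Splitting off $V^G$, we may
assume that $V^G=0$.

First let $t$ be a nontrivial type, represented by $L$. We show that
$V_t\approx V^*_t$, by descending induction on the size of $t$. The set $V_t$ is
nonempty if and only if $\dim V^{L'}<\dim V^L$ for every subgroup $L'$ properly
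containing $L$. This condition is the same for $V^*$, and we may assume that it
holds. Then $V_t$ is a dense open substack of the bundle $V^t$. By induction on the
rank $V^t\approx(V^*)^t$ over $\cG^t$. Restricting to the points $(v,L)$ whose
stabilizer in $N_G(L)$ is $L$, we get $V_t\sqcup Z\approx V^*_t\sqcup Z'$. Here $Z$
and $Z'$ are the corresponding parts of the stacks $(V_{t'})^t$ and
$(V^*_{t'})^t$ for the larger types $t'$. So $Z\approx Z'$, and lemma
\ref{l:cancel} gives $V_t\approx V^*_t$.

It remains to treat the sets $V_1$ and $V^*_1$ of points with trivial stabilizer.
Let $Q=\{(v,\varphi)\in V\times V^*\mid\varphi(v)=1\}$. Over $V\setminus0$ the
surjection $\varphi\mapsto\varphi(v)$ of $V^*$ onto the trivial line bundle splits
piecewise. The same is true with $V$ and $V^*$ interchanged. Therefore
\begin{equation}\label{eq:Q}
(V\setminus0)\times V^*\approx Q\times\A^1\approx(V^*\setminus0)\times V .
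\end{equation}
Let $V_+$ and $V^*_+$ be the sets of nonzero vectors with nontrivial stabilizer. We
have shown that $V_+\approx V^*_+$. Their stabilizers are proper subgroups of $G$.
So by induction $V_+\times V^*\approx V_+\times V\approx V^*_+\times V$. Let $Z$ be
the part of $V_+\times V^*$ with trivial stabilizer. Its dimension is less than
$2n$. The part of (\ref{eq:Q}) with trivial stabilizer reads
\[
(V_1\times\A^n)\sqcup Z\approx(V^*_1\times\A^n)\sqcup Z .
\]
By lemma \ref{l:cancel} we get $V_1\approx V_1^*$. This proves theorem
\ref{t:main}. \hfill$\square$

\section{Moduli of adjoint and coadjoint orbits}\label{s:moduli}

In this section we apply the above theory to orbit spaces. A Levi map preserves
types and induces a piecewise isomorphism of orbit spaces. So theorem \ref{t:main}
gives

\begin{cor}\label{c:moduli}
For every representation $V$ of $G$ and every type $t$, the orbit spaces $|V_t|$
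and $|V^*_t|$ have the same class in $K_0(\mathrm{Var}_k)$. In particular this
holds for the adjoint and the coadjoint orbits of type $t$. \hfill$\square$
\end{cor}

Thus the agreement of moduli found in \cite{CK} has a counterpart for every group,
including those whose orbits cannot be listed. Let $k$ be algebraically closed.
Two varieties with the same class are piecewise isomorphic if one of them has
dimension at most one, or contains only finitely many rational curves \cite{LS}.
In these cases $|V_t|$ and $|V^*_t|$ are piecewise isomorphic.

\begin{example}
Let $k$ be algebraically closed and let
$\mathcal{O}=k[x_1,\dots,x_n]/(x_1,\dots,x_n)^{d+1}$. Let
$G=\mathcal{O}^\times\rtimes\operatorname{Aut}\mathcal{O}$. The orbits in
$\mathcal{O}$ are the principal ideals up to change of coordinates. The orbits in
$\mathcal{O}^*$ are the cyclic submodules up to change of coordinates. By Macaulay
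duality these correspond to the ideals whose quotient is Gorenstein or zero. Hence
the moduli of $d$-jets of hypersurface singularities in $n$ variables have the same
class as the moduli of Gorenstein quotients of $\mathcal{O}$.
\end{example}

\begin{example}
Let $E$ be a bundle of rank $n$ on a stack $B$. Apply proposition \ref{p:bundle} to
$\Hom(k^r,E)$ on $B\times B\Gl_r$, where $r\le n$. Its orbit space is
$\bigsqcup_{s\le r}|\Gr(s,E)|$, and that of its dual is
$\bigsqcup_{s\le r}|\Gr(n-s,E)|$. So by induction on $r$ the orbit spaces
$|\Gr(r,E)|$ and $|\Gr(n-r,E)|$ have the same class. This applies to the orbits of
any algebraic subgroup of $\Gl_n$ on subspaces of complementary dimensions. Taking
for $B$ the gerbe of a central simple algebra of degree $n$, we find that its
generalized Severi--Brauer varieties for $r$ and $n-r$ have the same class.
\end{example}

Our last example shows that the variety $Z$ in (\ref{eq:cong}) is needed.

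\begin{example}
Let $V=\C^3$ and let $\Gamma\subset\Gl(V)$ be the Valentiner group, the perfect
triple cover of $A_6$. Put $H=\C^\times\Gamma$ and $G=H\ltimes V$, so that
$\g=\C\oplus V$. Suppose that there are Levi maps $\g\leftarrow Y\to\g^*$. The points
whose stabilizer has a finite Levi subgroup are the $(0,v)\in\g$ with $v\ne0$ and
the $(y,\varphi)\in\g^*$ with $\varphi\ne0$. These two sets have the same inverse
image $Y'$ in $Y$. The fibers of both $Y'\to V\setminus0$ and
$Y'\to V^*\setminus0$ are the orbits of the translation group. So we get an
$H$-equivariant constructible bijection $V\setminus0\to V^*\setminus0$, and hence
an $A_6$-equivariant birational map $\PP(V)\dashrightarrow\PP(V^*)$, of degree $d$
say.

The following argument that $d=1$ is well known, see \cite{Sa}. If $d>1$, the
multiplicities of the base points satisfy $\sum m_i=3(d-1)$ and
$\sum m_i^2=d^2-1$. So some point of $\PP(V)$ has multiplicity greater than $d/3$,
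and its orbit has at most $8$ points. Its stabilizer then contains a copy of $A_5$,
which acts faithfully on the tangent plane. But $A_5$ has no faithful
representation of dimension two. Thus $d=1$. Since $\Gamma$ is perfect, it follows
that $V\cong V^*$ as representations of $\Gamma$. This is impossible, because the
center of $\Gamma$ acts by cube roots of unity.
\end{example}

\end{document}
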